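\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{reslt}[lemma]{Result}
\newtheorem{coro}[lemma]{Corollary}
\newcommand{\proof}{\noindent{\em Proof: }}
\def\wbull{\hfill\vrule height .9ex width .8ex depth -.1ex\medskip}
\newcommand{\G}{\Gamma}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{On a characterization of the dual polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1989, Ivanov and Shpectorov proved that the dual polar graphs ${}^2\mathsf{A}_{2D-1}(r)$,
$D\geq 3$, are determined by their intersection numbers. The other non-bipartite dual polar graphs,
apart from $\mathsf{B}_D(2)$, have been characterized only under additional geometric assumptions.
The bipartite ones are known to share their intersection numbers with other graphs.

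We prove that every non-bipartite distance-regular graph with classical parameters $(D,q,0,\beta)$,
$q\geq 2$ and $D\geq 500$, is a dual polar graph. This decides which dual polar graphs
of large diameter are determined by their intersection numbers.
\end{abstract}

\section{Introduction}

\noindent {\bf Results}

Take a finite vector space over $\mathbb{F}_q$ with a non-degenerate symplectic, quadratic or
Hermitian form of Witt index $D$. The vertices of its {\it dual polar graph} are the totally isotropic
(or totally singular) $D$-subspaces, and two of them are joined when they have a common hyperplane.
There are six families,
\[
\mathsf{D}_D(q),\quad {}^2\mathsf{A}_{2D-1}(\sqrt q),\quad \mathsf{B}_D(q),\quad \mathsf{C}_D(q),\quad
{}^2\mathsf{A}_{2D}(\sqrt q),\quad {}^2\mathsf{D}_{D+1}(q).
\]
They are distance-regular of diameter $D$, with $c_i=[i]$ and $b_i=q^{i+e}[D-i]$, where
$[i]:=(q^i-1)/(q-1)$ and $e=0,\frac12,1,1,\frac32,2$, respectively. Only the first family is bipartite.
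The graphs $\mathsf{B}_D(q)$ and $\mathsf{C}_D(q)$, $D\geq 2$, are isomorphic precisely when $q$ is even.
See \cite[Section~9.4]{BCN} for these facts.

Our main result is the following.

\begin{theo}\label{theo-main}
Let $D\geq 500$. A distance-regular graph with the intersection numbers of a non-bipartite
dual polar graph of diameter $D$ is itself a dual polar graph.
\end{theo}

The statement is false for $\mathsf{D}_D(q)$. Counterexamples are the Hemmeter graphs \cite{BHem}
for odd $q$, and the recent graphs of Qiao, Xia, Ge and Koolen \cite{QXGK} for even $q$.
We thus obtain a complete answer for large diameter.

\begin{coro}\label{coro-determined}
The dual polar graphs of diameter $D\geq 500$ that are determined by their intersection numbers are exactly
${}^2\mathsf{A}_{2D-1}(\sqrt q)$, ${}^2\mathsf{A}_{2D}(\sqrt q)$, ${}^2\mathsf{D}_{D+1}(q)$, and
$\mathsf{B}_D(q)\cong\mathsf{C}_D(q)$ with $q$ even. For odd $q$ and $D\geq 500$, the only distance-regular graphs with
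the intersection numbers of $\mathsf{B}_D(q)$ are $\mathsf{B}_D(q)$ and $\mathsf{C}_D(q)$.
\end{coro}

\noindent {\bf Motivation}

Bannai and Ito \cite{BI} asked for a classification of the $Q$-polynomial distance-regular graphs
of large diameter. One half of this task is to find all graphs that have the intersection numbers of
a known example, see \cite[Section~18.5]{DKT}. The Doob graphs, the Hemmeter graphs and
the twisted Grassmann graphs show that the answer can contain surprises.

For the dual polar graphs, the difficulty is a single induced subgraph, the {\it kite} $K_{1,1,2}$.
The dual polar graphs are $q$-analogues of the Hamming graphs, and neither family contains kites.
The Doob graphs, which have the intersection numbers of Hamming graphs, do contain them.
Theorem \ref{theo-main} says that the Doob graphs have no $q$-analogues of large diameter.

\medskip
\noindent {\bf Previous works}

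Cameron \cite{Cameron} and Brouwer and Wilbrink \cite{BW} recognized the dual polar graphs among
the near polygons. Their work gives Theorem \ref{theo-main}, for all $D\geq 3$, under the assumption that
there are no kites (see Theorem \ref{theo-BW}). Qiao and Koolen \cite{QK} extended it to geometric graphs.
The assumption was known to be superfluous in two cases. One is $a_1=1$, where it is trivial; this
covers $\mathsf{B}_D(2)$. The other is ${}^2\mathsf{A}_{2D-1}(\sqrt q)$, settled by Ivanov and Shpectorov \cite{IS}.
That family has a second set of classical parameters, with $b<-1$, and Terwilliger \cite{Kite} showed that such
parameters exclude kites.

Metsch \cite{Metsch} and Lv and Koolen \cite{LK} classified the graphs with classical parameters
$(D,b,\alpha,\beta)$ in which $\beta$ is large compared with $b^D$. Gavrilyuk and Koolen \cite{GK}
characterized the Grassmann graphs $J_q(2D,D)$ of large diameter, which lie outside that range. They drew
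information on the local graphs from the $Q$-polynomial property, in particular from
triple intersection numbers at distances $D-1$ and $D$. They then identified the local graphs by counting,
and concluded with a local characterization theorem. Further results in this direction are given in \cite{KLG,GV}.

We follow the plan of \cite{GK}, but two of its tools have to be replaced. For $\alpha=0$ the Terwilliger
polynomial \cite{GKpoly} has a double root at $-1$, and it adds nothing to the standard bounds on the local eigenvalues.
Also, the cliques of a dual polar graph do not grow with $D$, so they cannot be found by a Bose--Laskar argument.

\medskip
\noindent {\bf Outline of the proof}

The dual polar graphs have classical parameters $(D,q,0,q^e)$. We prove the following statement, which
contains Theorem \ref{theo-main} and makes no arithmetic assumption on $q$ or $\beta$.

\begin{theo}\label{theo-main-1}
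Let $\G$ be a distance-regular graph with classical parameters $(D,q,0,\beta)$, where $q\geq 2$, $\beta>1$
and $D\geq 500$. Then $q$ is a prime power, $\beta\in\{q^{1/2},q,q^{3/2},q^2\}$, and $\G$ is a dual polar graph.
\end{theo}

If $\alpha=0$ and $D\geq 3$, then $b=c_2-1$ is a positive integer \cite[Proposition~6.2.1]{BCN}, and $\beta=1$
means that the graph is bipartite. The case $b=1$ is due to Egawa \cite{Egawa}. Hence we have the following.

\begin{coro}
A non-bipartite distance-regular graph with classical parameters $(D,b,0,\beta)$ and $D\geq 500$ is
a Hamming graph, a Doob graph or a dual polar graph.
\end{coro}

Suppose that $\G$ has a kite. In Section \ref{sect-local}, the triple intersection numbers at distances
$D-1$ and $D$ show that few kites lie on any one edge. This leads to the bound $\beta<128q^4$.

The valency of $\G$ is then much larger than $a_1$ and $c_2$. In Section \ref{sect-main} we use this to find
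a kite that can be moved along quadrangles without meeting any degeneracy. These movements imitate the
projections between parallel lines of a near polygon \cite{SY,BW}. They divide the relevant part of a local graph
into classes of at most $q$ vertices. A Gram matrix computation and a count show that each class is a clique or a
$q$-coclique, which resembles the alternative between regular and antiregular points of a generalized
quadrangle \cite{PT}. We rule out the cocliques using $a_1>0$, and we show that the cliques are incompatible
with the kite. So the local graphs of $\G$ are disjoint unions of cliques, and Theorem \ref{theo-BW} applies.

We have not tried to optimize the number $500$. The cases $3\leq D<500$ are not settled here.

\section{Basic theory}\label{sect-basic}

This section fixes notation. Undefined terms can be found in \cite{BCN,DKT}.

\subsection{Graphs and kites}

Graphs are finite and simple. We write $\partial$ for the distance in a connected graph $\G$, and $\G_i(x)$
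for the set of vertices at distance $i$ from $x$. The subgraph induced on $\G(x):=\G_1(x)$ is the {\it local graph}
at $x$, and $\G(x,y):=\G(x)\cap\G(y)$.

A {\it kite} $(u;x,y;u')$ consists of an edge $xy$ and two distinct non-adjacent vertices $u,u'\in\G(x,y)$.
We call $xy$ a {\it spine} and $\{u,u'\}$ a {\it kite pair}. Thus an edge $xy$ is a spine if and only if $\G(x,y)$
is not a clique.

The next fact follows from eigenvalue interlacing for the quotient matrix of a partition into two parts
\cite[Section~2.5]{BH}.

\begin{reslt}\label{reslt-expansion}
In a $k$-regular graph on $v$ vertices with second largest eigenvalue $\theta_1$, at least
$(k-\theta_1)|U|(1-|U|/v)$ edges leave any set $U$ of vertices.
\end{reslt}

\subsection{Classical parameters with $\alpha=0$}

A connected graph $\G$ of diameter $D$ is {\it distance-regular} if there are numbers $c_i,a_i,b_i$ such that,
whenever $\partial(x,y)=i$, the vertex $y$ has $c_i$, $a_i$, $b_i$ neighbours in $\G_{i-1}(x)$, $\G_i(x)$,
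$\G_{i+1}(x)$, respectively. The number $p^h_{ij}:=|\G_i(x)\cap\G_j(y)|$ then depends only on $i$, $j$ and
$h=\partial(x,y)$. The graph has {\it classical parameters} $(D,q,0,\beta)$ if
\begin{equation}\label{eq-param}
c_i=[i],\qquad a_i=(\beta-1)[i],\qquad b_i=\beta q^i[D-i]\qquad(0\leq i\leq D).
\end{equation}

{\it From now on, $\G$ satisfies Eq. (\ref{eq-param}) with $q\geq 2$, $\beta>1$ and $D\geq 4$.}
It has $v$ vertices and valency $k=\beta[D]$. The numbers $q$ and $\beta$ are integers, and
\[
a_1=\beta-1\geq 1,\quad c_2=q+1,\quad a_2=(q+1)a_1,\quad c_3=q^2+q+1,\quad b_1\geq b_2\geq \tfrac34k.
\]
By \cite[Corollary~8.4.2]{BCN}, the second largest eigenvalue of $\G$ is $\theta_1=\beta[D-1]-1<k/2$, and $\G$ is
$Q$-polynomial with respect to the projection $E$ onto the corresponding eigenspace.

Two vertices at distance $2$ form a {\it spoiled} pair if they, or two of their common neighbours, form a kite pair.

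\begin{lemma}\label{lemma-unspoiled}
Let $\partial(a,a')=2$, and suppose that $\{a,a'\}$ is not spoiled. Then $\G(a,a')$ is a coclique, and no
neighbour of $a$ or $a'$ has two neighbours in $\G(a,a')$. Every vertex of $\G(a)\cap\G_2(a')$ has exactly one
neighbour in $\G(a,a')$.
\end{lemma}
\proof The set $\G(a,a')$ is a coclique because $\{a,a'\}$ is not a kite pair. If a neighbour of $a$ or $a'$ were
adjacent to distinct $x,x'\in\G(a,a')$, then $\{x,x'\}$ would be a kite pair. Hence the $q+1$ sets $\G(a,x)$,
$x\in\G(a,a')$, are disjoint subsets of $\G(a)\cap\G_2(a')$. They cover it, since $a_2=(q+1)a_1$. \wbull

\subsection{Points and blocks}

Once a {\it base} vertex $u$ has been chosen, we call the vertices of $\G(u)$ {\it points} and those of $\G_2(u)$
{\it blocks}. A point $p$ {\it lies on} a block $\ell$, written $p\in\ell$, if $p\sim\ell$. Every block has $q+1$
points. Distinct blocks may have the same points. The {\it local distance} between two points is their distance in
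the local graph $\G(u)$.

For $w\in\G_3(u)$, let $\Pi(u,w)$ be the incidence structure with point set $\G(u)\cap\G_2(w)$ whose {\it lines}
are the blocks adjacent to $w$. It has $q^2+q+1$ points and as many lines, with $q+1$ points on each line and $q+1$
lines through each point. Its dual is $\Pi(w,u)$. If no two lines have two common points, then it is a projective plane.
In any case, if $\ell$ is a line and $\gamma(m)$ denotes the number of points common to $\ell$ and $m$, then
\begin{equation}\label{eq-average}
\sum_{m}(\gamma(m)-1)=(q+1)q-(q^2+q)=0,
\end{equation}
where $m$ runs over the lines of $\Pi(u,w)$ other than $\ell$.

\section{On the $Q$-polynomial property of $\G$}

We need two consequences of the $Q$-polynomial property. Both are due to Terwilliger.

\subsection{Triple intersection numbers}

For a triangle $xyz$, put
\[
\nu(x,y,z):=|\G(x,y)\cap\G_2(z)|=a_1-1-|\G(x)\cap\G(y)\cap\G(z)|.
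\]
This number is symmetric in $x,y,z$. The following is \cite[Theorem~2.11]{Kite}; it is also the case $j=1$ of
\cite[Theorem~3.1]{GK}.

\begin{theo}\label{theo-triple}
For every triangle $xyz$ of $\G$ and $1\leq i\leq D-1$,
\[
|\G_i(x)\cap\G_{i+1}(y)\cap\G_i(z)|=p^1_{i,i+1}\,\frac{[i]}{b_1}\,\nu(x,y,z).
\]
\end{theo}

\subsection{Balanced sets}

Let $E_z$ be the column of $E$ indexed by $z$. The {\it balanced set condition} \cite[Theorem~3.3]{Balanced}
states that, for distinct vertices $u,w$ and all $i,j$, the vector
\[
\sum_{z\in\G_i(u)\cap\G_j(w)}E_z-\sum_{z\in\G_j(u)\cap\G_i(w)}E_z
\]
is a multiple of $E_u-E_w$. We use it in the following form.

\begin{lemma}\label{lemma-vectors}
There are Euclidean vectors $\hat z$, $z\in\G$, with $\langle\hat y,\hat z\rangle=q^{-\partial(y,z)}$.
If $\partial(u,w)=i\geq 2$, $P:=\G(u)\cap\G_{i-1}(w)$ and $H:=\G(w)\cap\G_{i-1}(u)$, then
\begin{equation}\label{eq-balanced}
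\sum_{p\in P}\hat p-\sum_{h\in H}\hat h=q[i-2]\,(\hat u-\hat w).
\end{equation}
\end{lemma}
\proof Let $G$ be the matrix with entries $q^{-\partial(y,z)}$, let $A$ be the adjacency matrix and $J$ the all-one
matrix. Eq. (\ref{eq-param}) gives $AG=\theta_1G+(1+\beta/q)J$. Put
\[
\rho:=\frac{1+\beta/q}{k-\theta_1}=\frac{1+\beta/q}{1+\beta q^{D-1}}\in(0,1).
\]
Then $G-\rho J$ is a polynomial in $A$ that is annihilated by $A-\theta_1I$ and has positive diagonal.
So $G=\rho J+\sigma^2E$ for some $\sigma>0$, and we may take $\hat z:=(\sqrt\rho,\sigma E_z)$.
Since $|P|=|H|$, the left side of Eq. (\ref{eq-balanced}) equals $r(\hat u-\hat w)$ for some $r$. The inner product with
$\hat u$ gives $[i](q^{-1}-q^{1-i})=r(1-q^{-i})$, that is, $r=q[i-2]$. \wbull

\section{Local graphs of $\G$}\label{sect-local}

The aim of this section is to bound the valency of the local graphs in terms of $q$.

\begin{prop}\label{prop-beta}
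If $D\geq 13$ and $\G$ contains a kite, then $\beta<128q^4$.
\end{prop}

We first show that the common neighbours of two adjacent vertices nearly form a clique when $\beta$ is large.

\begin{lemma}\label{lemma-fewkites}
\begin{itemize}
\item[$(1)$] If $\partial(u,w)=i\geq 2$, then the graph induced on $\G(u)\cap\G_{i-1}(w)$ has maximum valency at most $q$.
\item[$(2)$] For every edge $xy$, we have $\sum_{z\in\G(x,y)}\nu(x,y,z)\leq q^2\beta$.
\end{itemize}
\end{lemma}
\proof Let $P,H$ be as in Lemma \ref{lemma-vectors}, and let $x\in P$ have $d$ neighbours in $P$. Exactly $[i-1]$
vertices of $H$ are at distance $i-2$ from $x$. Of the other $q^{i-1}$, let $e$ be at distance $i-1$ from $x$;
the rest are at distance $i$. The inner product of Eq. (\ref{eq-balanced}) with $\hat x$ reads
\[
1+\frac{[i-1]}{q}+\frac{d(q-1)}{q^2}-\frac{[i-1]}{q^{i-2}}-\frac1q-\frac{e(q-1)}{q^i}=[i-2](1-q^{2-i}).
\]
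This reduces to $e=q^{i-2}d$. As $e\leq q^{i-1}$, we obtain (1).

For (2), count the pairs $(z,w)$ with $z\in\G(x,y)$ and $w\in\G_{D-1}(x)\cap\G_D(y)\cap\G_{D-1}(z)$. By Theorem
\ref{theo-triple} and $b_1=\beta q[D-1]$, there are $p^1_{D-1,D}\sum_z\nu(x,y,z)/(\beta q)$ of them.
By (1), applied to $y$ and $w$, there are at most $q\,p^1_{D-1,D}$. \wbull

\noindent{\em Proof of Proposition \ref{prop-beta}: }
We may assume that $\beta\geq 3q$. Put $c:=q+1$, and call a triangle {\it heavy} if $\nu\geq\beta/3$. By Lemma
\ref{lemma-fewkites}(2), an edge lies in at most $3q^2$ heavy triangles. In a kite $(u;x,y;u')$, at most $q-1$ vertices
of $\G(x,y)$ are adjacent to both $u$ and $u'$. So $\nu(x,y,u)+\nu(x,y,u')\geq\beta-q$, and one of the two triangles is heavy.

Let $K>0$ be the number of ordered quadruples $(u;x,y;u')$ that are kites with $xyu'$ heavy. There are at most $K$
ordered kite pairs, hence at most $c^2K$ ordered spoiled pairs. There are at most $3K/\beta$ ordered heavy triangles.

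Extend each of the $K$ quadruples by a vertex $w\in\G(u')\cap\G_3(u)$. This gives $Kb_2$ quintuples. In $\Pi(u,w)$,
denote the lines through $x$ by $u',x_1,\ldots,x_q$. We claim that every quintuple has one of the following properties.
\begin{itemize}
\item[(i)] One of $\{x,w\}$, $\{y,w\}$ is spoiled.
\item[(ii)] Property (i) fails, and some $\{u,x_j\}$ is spoiled.
\item[(iii)] Two distinct non-adjacent lines in $\G(x,w)\cup\G(y,w)$ have a common point $p\in\G_2(x)\cup\G_2(y)$.
\end{itemize}
Suppose that (i) and (ii) fail, so that Lemma \ref{lemma-unspoiled} applies to $\{x,w\}$, $\{y,w\}$ and all $\{u,x_j\}$.
The lines through $x$ are pairwise non-adjacent, and the points of $x_j$ other than $x$ lie in $\G_2(x)$.
So (iii) holds if two lines through $x$ have a second common point. Otherwise these lines cover all $q^2+q+1$ points.
Take a line $y_1\neq u'$ through $y$. It does not contain $x$, since $y$ has only one neighbour in $\G(x,w)$.
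It is not adjacent to $u'$. It is adjacent to at most one $x_j$, and shares at most one point with that line.
As $q\geq 2$, some point $p\neq y$ of $y_1$ therefore lies on a line through $x$ that is not adjacent to $y_1$.
If this line is some $x_j$, then $p\in\G_2(x)$. If it is $u'$, then $p\in\G_2(y)$, because $\{u',y_1\}$ is not a kite pair.
This proves the claim.

We now count the quintuples of each kind. For (i), say with $\{x,w\}$ spoiled, choose in turn $(x,w)$, $u'$, $y$, $u$.
Allowing for both cases, we get at most $2\cdot c^2K\cdot c\cdot 3q^2\cdot\beta$ quintuples.
For (ii), choose $(u,x_j)$, $x$, $y$, $u'$, and then $w\in\G(u',x_j)$, where $u'\not\sim x_j$. This gives at most
$c^2K\cdot c\cdot\beta\cdot 3q^2\cdot c$. For (iii), choose $(x,y,u')$, $w$, the two lines, $p$, and then $u$, which is
adjacent to $p$, $x$ and $y$. This gives at most $(3K/\beta)\cdot k\cdot 2c^2\cdot c\cdot c$.
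Dividing by $Kk$, we find
\[
\frac34\leq\frac{5c^4q^2}{[D]}+\frac{6c^4}{\beta}.
\]
Since $c\leq 3q/2$ and $[D]>q^{12}\geq 64q^6$, the first term on the right is less than $\frac12$.
Hence $\beta<24c^4<128q^4$. \wbull

\section{Main result}\label{sect-main}

In Sections \ref{sect-rotations}--\ref{sect-nokites} we determine the local graphs of $\G$. Section \ref{sect-final}
then completes the proof of Theorem \ref{theo-main-1}.

\begin{prop}\label{prop-main}
If $D\geq 500$, then $\G$ has no kites. Equivalently, every local graph of $\G$ is a disjoint union of $\beta$-cliques.
\end{prop}

Until the end of Section \ref{sect-nokites}, we assume that $D\geq 500$ and that $\G$ has a kite. Then $k>q^{499}$, and
$\beta<128q^4<q^{12}$ by Proposition \ref{prop-beta}.

\subsection{Rotations of blocks}\label{sect-rotations}

Unless stated otherwise, a {\it pair} is an unordered pair of vertices at distance $2$. A {\it move} turns one pair into
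another in one of two ways:
\begin{itemize}
\item the two vertices are replaced by two of their common neighbours;
\item one of the two vertices is replaced by one of its neighbours.
\end{itemize}
Moves are reversible. Since $1+\binom{q+1}{2}+2a_2\leq q^{15}$, at most $q^{15r}$ pairs are within $r$ moves of a given pair.

A pair is {\it $r$-clean} if no kite pair is within $r$ moves of it, and {\it clean} if it is $10$-clean.
A $1$-clean pair is not spoiled. When the base is $u$, properties of the pair $\{u,\ell\}$ are also attributed to the
block $\ell$. The next lemma applies to every pair within two moves of a clean pair.

\begin{lemma}\label{lemma-rotation}
Let $\ell$ be an $8$-clean block at base $u$.
\begin{itemize}
\item[$(1)$] Distinct points of $\ell$ are at local distance at least $10$.
\item[$(2)$] A point in $\G_2(\ell)$ is adjacent to exactly one point of $\ell$. A point at local distance $2$ from some
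point of $\ell$ lies in $\G_3(\ell)$.
\item[$(3)$] A block $\ell'\sim\ell$ has exactly one point $p$ in common with $\ell$, and adjacency is a bijection
$x\mapsto x'$ from the other points of $\ell$ to the other points of $\ell'$. We call $\ell'$ a {\em rotation} of $\ell$
about the {\em centre} $p$, and say that it {\em carries} $x$ to $x'$.
\item[$(4)$] The rotations of $\ell$ about $p$ are the vertices of $\G(\ell,p)$. For $x\in\ell$, $x\neq p$, and
$x'\in\G(u,x)$, exactly one of them carries $x$ to $x'$.
\item[$(5)$] Either all or none of the edges $ux$, $x\in\ell$, are spines.
\end{itemize}
\end{lemma}
\proof At first we assume only that $\ell$ is $2$-clean. Lemma \ref{lemma-unspoiled} for $\{u,\ell\}$ and $\{u,\ell'\}$ gives
(3) and the first assertions of (2) and (4). In the situation of (4), the pair $\{\ell,x'\}$ is one move from $\{u,\ell\}$,
and $p\in\G(\ell)\cap\G_2(x')$. So $p$ has exactly one neighbour in $\G(\ell,x')$, which proves (4).

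We show by induction that an $(r-1)$-clean block has no two points at local distance at most $r$. For $r\leq 2$ this follows
from the definitions and Lemma \ref{lemma-unspoiled}. Let $r\geq 3$, and let $x,x',\ldots,p$ be a shortest path in $\G(u)$, of length $r$,
between two points of the block. The rotation about $p$ that carries $x$ to $x'$ is $(r-2)$-clean and contains $x'$ and $p$,
which is impossible. This gives (1), and the second assertion of (2) follows.

Let $p,x$ be distinct points of $\ell$. Suppose that adjacent vertices $\ell',\ell''\in\G(\ell,p)$ carry $x$ to $x'$ and $x''$.
By (3), $x'$ is adjacent to a point of $\ell''$. That point is within local distance $3$ of $x''$, so it is $x''$. Hence
$\G(u,x)$ is a clique if $\G(\ell,p)$ is. Exchanging the roles of $u$ and $\ell$ gives the converse.
Since $\ell$ has at least three points, (5) follows. \wbull

\begin{lemma}\label{lemma-three}
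Let $\ell$ be a clean block at base $u$, and let $p,p'$ be two of its points. Exactly $q$ blocks contain $p$ and $p'$.
If $\ell'$ is one of them, then every point of either of $\ell,\ell'$ is within local distance $3$ of exactly one point of the other.
\end{lemma}
\proof The set $\G(p,p')$ is a coclique, so its $q$ vertices other than $u$ are blocks. Let $\ell'\neq\ell$ be one of them, and choose
$\ell_1\in\G(p,\ell)$, which is possible as $a_1>0$. At base $p$, the block $p'$ contains the points $\ell$ and $\ell'$.
Let $\ell_2$ be its rotation about $\ell'$ that carries $\ell$ to $\ell_1$. Then $\ell_2\in\G(p',\ell')$, so
$\ell,\ell_1,\ell_2,\ell'$ is a path of blocks at base $u$. Now apply Lemma \ref{lemma-rotation}(3) and (1). \wbull

\subsection{Generic pairs}

Let $\partial(u,w)=3$. We call $(u,w)$ {\it good} if $\Pi(u,w)$ is a projective plane and the pairs $\{u,\ell\}$ and $\{p,w\}$
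are clean for all its lines $\ell$ and points $p$. By Lemma \ref{lemma-rotation}(1), the points of such a plane are at mutual
distance at least $10$ in $\G(u)$, and its lines are at mutual distance at least $10$ in $\G(w)$.
We call $(u,w)$ {\it very good} if $(u,w')$ is good for every $w'\in\G_3(u)$ adjacent to at least two lines of $\Pi(u,w)$.
This includes $w'=w$.

A pair $\{u,\ell\}$ is {\it ordinary} if it is clean, more than $k/2$ vertices $w\in\G(\ell)\cap\G_3(u)$ make $(u,w)$ very good,
and the same holds with $u$ and $\ell$ exchanged. A pair is {\it $r$-generic} if all pairs within $r$ moves of it are ordinary,
and {\it generic} if it is $6$-generic.

\begin{lemma}\label{lemma-exists}
There are a kite $(u;x,y;u')$ and a $14$-generic pair $\{x,w\}$ such that $u'\in\G(x,w)$.
\end{lemma}
\proof Let $s$ be the number of spines, so $0<s\leq vk/2$. There are at most $s\beta^2\leq sq^{24}$ kite pairs. Hence at most
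$sq^{174}$ pairs are not clean.

We first show that $s\geq vk/8$. Let $s_a$ be the number of spines at a vertex $a$. If $ax$ is a spine and $ap$ is an edge that is
not, then either $x\sim p$ or, by Lemma \ref{lemma-rotation}(5), $\{x,p\}$ is not clean. Thus
\[
\sum_a s_a(k-s_a)\leq 2s\beta+(q+1)sq^{174}\leq sk/8.
\]
With $U:=\{a\mid s_a>k/2\}$, this gives
\[
\sum_{a\notin U}s_a+\sum_{a\in U}(k-s_a)\leq s/4.
\]
It follows that $k|U|\geq 2s-s/4\geq s$, and that at most $s/4\leq k|U|/4$ edges leave $U$. Result \ref{reslt-expansion} and
$\theta_1<k/2$ now give $|U|\geq v/2$, whence $s\geq vk/8$. Consequently, at least $sb_1/(q+1)\geq vk^2q^{-6}$ pairs can be written
as $\{x,w_0\}$ with a spine $xy$ such that $y\in\G(x,w_0)$.

Next we count the pairs that are not ordinary. At most $2vk^2q^{174}$ choices of $(u,w)$ violate the cleanness condition in the
definition of good. If that condition holds but $\Pi(u,w)$ is not a plane, then two non-adjacent points lie on two non-adjacent
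lines. Choosing $u$, the two points, the two lines and $w$ leaves at most $vk^2q^2(q+1)$ possibilities. So at most $vk^2q^{176}$
choices of $(u,w)$ are not good. Each $\Pi(u,w')$ has at most $q^6$ pairs of lines, and two vertices have at most $q^{12}$ common
neighbours. Hence at most $vk^2q^{194}$ choices of $(u,w)$ are not very good. Each of them has $c_3\leq q^3$ lines. Since
$b_2-k/2\geq k/4$, at most $vkq^{199}$ clean pairs fail to be ordinary. In total, at most $vkq^{200}$ pairs are not ordinary,
and at most $vkq^{425}$ are not $15$-generic.

As $k>q^{431}$, one of the pairs $\{x,w_0\}$ found above is $15$-generic. Let $(u;x,y;u')$ be a kite on its spine $xy$.
At base $x$, take for $w$ a rotation of $w_0$ that carries $y$ to $u'$. \wbull

\subsection{Classes of points}

Let $\ell$ be a clean block at base $u$, and let $x,p,p'$ be distinct points of $\ell$. By Lemma \ref{lemma-three}, each of the $q$
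blocks through $p$ and $p'$ has one point within local distance $3$ of $x$. Let $Z(\ell,x;p,p')$ be the set of these points.
It contains $x$ and has at most $q$ elements.

\begin{lemma}\label{lemma-class}
For ordinary blocks $\ell$, the set $Z(\ell,x;p,p')$ depends only on $u$ and $x$.
\end{lemma}
\proof Let $w\sim\ell$ be such that $(u,w)$ is very good. Let $m\neq\ell$ be a line of $\Pi(u,w)$ through $x$, and let $r,r'$ be two
further points of $m$. We claim that
\begin{equation}\label{eq-class}
Z(\ell,x;p,p')=Z(m,x;r,r').
\end{equation}
In the plane $\Pi(u,w)$, let $n$ be the line through $p,r$, and $n'$ the line through $p',r'$. They meet in a point $c$ that is on
neither $\ell$ nor $m$. The lines $n,n'$ are not adjacent, and $c$ is their only common neighbour in $\G(u)$. They have no common
neighbour in $\G_2(u)$, since $p$ is not within local distance $2$ of a point of $n'$. Hence $W:=\G(n,n')\setminus\{c\}$ consists of
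$q$ vertices of $\G_3(u)$. For every $w'\in W$, $(u,w')$ is good. Let $\ell(w')$ be the line of $\Pi(u,w')$ through $p,p'$,
and $m(w')$ the line through $r,r'$. Neither contains $c$.

Suppose that $\ell(w')=\ell(w'')$ for distinct $w',w''\in W$. At base $w'$, the clean block $c$ and the block $w''$ both contain
$n$ and $n'$, and $\ell(w')$ is a point of $w''$. By Lemma \ref{lemma-three}, $\ell(w')$ is within distance $3$ in $\G(w')$ of a line
of $\Pi(u,w')$ through $c$. This is impossible, as $(u,w')$ is good. So $\ell(w')$ runs over all $q$ blocks through $p,p'$ as $w'$
runs over $W$. In the same way, $m(w')$ runs over all blocks through $r,r'$.

The lines $\ell(w')$ and $m(w')$ have a common point $x'$. It is within local distance $3$ of a point of $\ell$ and of a point of $m$.
These two points of $\Pi(u,w)$ are within local distance $6$ of each other, so both equal $x$. Thus $\ell(w')$ and $m(w')$ contribute
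the same point $x'$ to the two sides of Eq. (\ref{eq-class}), and the claim follows.

There are more than $k/2$ choices of $w$, and each gives $q$ lines $m$. Each $m$ arises from at most $q$ vertices $w$, since
$w\in\G(\ell,m)\setminus\{x\}$ and $\ell\not\sim m$. So Eq. (\ref{eq-class}) holds, for all $p,p',r,r'$, for more than half of the
vertices $m\in\G(x)$. Any two ordinary blocks through $x$ therefore have such an $m$ in common. \wbull

We denote this set by $Z_u(x)$ and call it the {\it class} of $x$. It is defined whenever $x$ lies on an ordinary block at base $u$.

Let $\ell$ be a generic block at base $u$. By Lemma \ref{lemma-rotation}(1), the $q+1$ classes $Z_u(x)$, $x\in\ell$, are disjoint,
and no edge joins two of them. Let $S=S(\ell)$ be their union. Let $\cL=\cL(\ell)$ be the set of blocks that meet at least two of them.

\begin{lemma}\label{lemma-design}
With this notation, the following holds.
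\begin{itemize}
\item[$(1)$] Every block of $\cL$ is ordinary and has one point in each of the $q+1$ classes. Two points from different classes lie
on exactly $q$ blocks, and these blocks cover each of the other classes.
\item[$(2)$] The classes have a common size $n\leq q$ and induce regular graphs of a common valency $d$. We have $|\cL|=qn^2$.
A block of $\cL$ has exactly $d$ rotations in $\cL$ about each of its points.
\end{itemize}
\end{lemma}
\proof Let $x,p,p'$ be distinct points of $\ell$, and let $x'\in Z_u(x)$. There is a block $\ell'$ through $x',p,p'$, and it is within
two moves of $\ell$. On any block through $p,p'$, the point within local distance $3$ of $x$ and the point within local distance $3$ of
$x'$ coincide, by Lemma \ref{lemma-rotation}(1). Hence $Z_u(x')=Z_u(x)$. It follows that, if an ordinary block has one point in each
class, then so does every block sharing two points with it.

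Now let also $p_1\in Z_u(p)$. Lemma \ref{lemma-class}, applied to $\ell'$, gives a block $\ell''$ through $x',p_1,p'$. Every block through
$x'$ and $p_1$ shares two points with $\ell''$ and is within six moves of $\ell$. Together with Lemmas \ref{lemma-three} and
\ref{lemma-class}, this gives (1).

If two classes have sizes $n_1$ and $n_2$, then $|\cL|=qn_1n_2$. There are at least three classes, so all have the same size.
Let $m\in\cL$, and let $y,z$ be distinct points of $m$. A rotation of $m$ about $z$ lies in $\cL$ if and only if it carries $y$ into
the class of $y$. So the number of these rotations is the valency of $y$ in its class. Any two points from different classes lie on a
block $m\in\cL$, and a third point $z$ of $m$ shows that their valencies agree. \wbull

\begin{lemma}\label{lemma-cliques}
The classes of the points of a generic block are cliques.
\end{lemma}
\proof We keep the above notation and suppose that $d<n-1$.

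\smallskip
{\it Step 1: $n=q$, and any two blocks of $\cL$ are at distance at most $2$.}
With the vectors of Lemma \ref{lemma-vectors}, put
\[
\xi:=\sum_{p\in S}(\hat p-q^{-1}\hat u),\qquad\eta:=\sum_{m\in\cL}(\hat m-q^{-2}\hat u),\qquad
\omega:=(1-q^{-2})(q+1+d).
\]
The inner products of the summands are $q^{-\partial(p,p')}-q^{-2}$, $q^{-\partial(p,m)}-q^{-3}$ and $q^{-\partial(m,m')}-q^{-4}$.
By Lemma \ref{lemma-rotation}(2), a block of $\cL$ is at distance $1$ from $q+1$ points of $S$, at distance $2$ from $(q+1)d$ of them,
and at distance $3$ from the rest. It has $(q+1)d$ neighbours in $\cL$. Therefore
\[
\|\xi\|^2=n\omega,\qquad\langle\xi,\eta\rangle=n^2\omega,\qquad\|\eta\|^2\leq n^2(1-q^{-2})(q+qd+n^2),
\]
with equality in the last relation if and only if all distances between blocks of $\cL$ are at most $2$. We obtain
\[
0\leq\|\eta-n\xi\|^2\leq n^2(1-q^{-2})(n-q)(n-1-d).
\]
Since $n\leq q$ and $d<n-1$, the assertion follows. By Lemma \ref{lemma-design}(1), distinct blocks of $\cL$ now have at most
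two common points.

\smallskip
{\it Step 2: $d=0$. Moreover, if a block in $\cL$ and a block outside $\cL$ have no common point, then they have no common neighbour in $\G_3(u)$.}
Fix any $\ell_0\in\cL$. For a block $m$, let $\gamma(m)$ and $\delta(m)$ be the numbers of common neighbours of $\ell_0$ and $m$ in $\G(u)$
and in $\G_3(u)$. Summing Eq. (\ref{eq-average}) over $w\in\G(\ell_0)\cap\G_3(u)$ gives
\begin{equation}\label{eq-delta}
\sum_{m\neq\ell_0}\delta(m)(\gamma(m)-1)=0.
\end{equation}

Let $m\in\cL\setminus\{\ell_0\}$ with $\gamma(m)\neq 1$. Then $\partial(\ell_0,m)=2$, by Step 1 and Lemma \ref{lemma-rotation}(3).
If a block $t$ is adjacent to both, then $\ell_0$ and $m$ are rotations of $t$. Their centres are different, since otherwise
Lemma \ref{lemma-rotation}(4) would give $\gamma(m)=1$. By Lemma \ref{lemma-rotation}(1) the centres lie in different classes, so $t\in\cL$.
Thus $\delta(m)=q+1-\gamma(m)-f(m)$, where $f(m)$ is the number of common neighbours of $\ell_0$ and $m$ in $\cL$.

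Summing over all $m\in\cL$, we have $\sum 1=q^3$ and $\sum\gamma=\sum\gamma(\gamma-1)=(q+1)q^2$. Hence
$\sum(q+1-\gamma)(\gamma-1)=0$, and the term $m=\ell_0$ of this sum vanishes.

Next, let $t\in\cL$ be a rotation of $\ell_0$ about $p$, and consider its $(q+1)d$ neighbours $m\in\cL$. Exactly $d$ of them contain $p$.
Each other point $x$ of $\ell_0$ lies on exactly $q$ of them, one for every centre on $t$ not adjacent to $x$. So the sum of
$\gamma(m)-1$ over these neighbours, with $\ell_0$ left out, is
\[
d+q^2-(q+1)d-q=q(q-1-d).
\]
There are $(q+1)d$ choices of $t$. The blocks of $\cL$ therefore contribute
\[
-(q+1)\,q\,d\,(q-1-d)
\]
to Eq. (\ref{eq-delta}). A block outside $\cL$ has $\gamma\leq 1$, so its contribution is not positive either. All these contributions
must vanish, which proves Step 2.

\smallskip
{\it Step 3: a contradiction.}
Let $x,p,p'$ be distinct points of $\ell$, and choose $z\in\G(\ell,x)$. We pass to base $\ell$, where $u$ is a block through $x,p,p'$, and
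make three rotations. Rotate $u$ about $p$, carrying $x$ to $z$, to obtain $u_1$. Rotate $u_1$ about $z$, carrying the image of $p'$ back
to $p'$, to obtain $u_2$. Rotate $u_2$ about $p'$, carrying the image of $p$ back to $p$, to obtain $m$. Let $t$ be the point to which the last
rotation carries $z$. Then $m$ is adjacent to $p$, $p'$ and $t$. Also $m\neq u$, since otherwise $p,u_1,u_2,p'$ would be a path in $\G(u)$.

At base $u$, the vertex $m$ is a block of $\cL$ other than $\ell$, and it contains $p$ and $p'$. So $x\notin m$. Since $d=0$,
Lemma \ref{lemma-rotation}(2) gives $\partial(x,m)=3$. Hence $x,z,t$ is a shortest path in $\G(\ell)$, and Lemma \ref{lemma-rotation}(2) at base
$\ell$ gives $t\in\G_3(u)$. Finally, at base $u$ the vertex $z$ is a rotation of $\ell$ about $x$. As $d=0$, its only point in $S$ is $x$.
So $z\notin\cL$, the blocks $z$ and $m$ have no common point, and both are adjacent to $t$. This contradicts Step 2. \wbull

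\subsection{Excluding kites}\label{sect-nokites}

We draw two consequences from Lemma \ref{lemma-cliques}.

\begin{lemma}\label{lemma-meet}
Let $\ell$ be a generic block at base $u$, and let $w\in\G(\ell)\cap\G_3(u)$. Then $\ell$ meets every other line of $\Pi(u,w)$ in exactly one point.
\end{lemma}
\proof By Eq. (\ref{eq-average}), it suffices to show that a block $m\neq\ell$ sharing $\gamma\geq 2$ points with $\ell$ has no common
neighbour with $\ell$ in $\G_3(u)$. We have $m\in\cL(\ell)$, and $\{\ell,m\}$ is a pair within two moves of $\{u,\ell\}$. By Lemma
\ref{lemma-cliques}, each of the $q+1-\gamma$ points $x$ of $\ell$ not on $m$ is at distance $2$ from $m$. By Lemma \ref{lemma-unspoiled},
$m$ then has a neighbour in $\G(\ell,x)$. These sets $\G(\ell,x)$ are disjoint subsets of $\G_2(u)$. So all $q+1$ common neighbours of $\ell$ and
$m$ lie in $\G(u)\cup\G_2(u)$. \wbull

\begin{lemma}\label{lemma-symmetry}
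Suppose that $u$ lies on a $7$-generic block at base $x$, and that $y\in Z_x(u)\setminus\{u\}$. Then $y\in Z_u(x)$.
\end{lemma}
\proof Let $a$ be that block, and let $m,m'$ be two further points of $a$. At base $x$ there is a block $a'$ through $y,m,m'$.
By Lemma \ref{lemma-cliques} we have $y\sim u$, so $a'\not\sim u$.

Now take $u$ as the base. Then $m$ is a generic block through $x$ and $a$. The block $m'$ also contains these two points, so $m'\in\cL(m)$.
The vertex $a'$ is a block through $y$, and it is a rotation of both $m$ and $m'$. The two centres are distinct, because $\G(m,m')$ is a coclique.
They are non-adjacent points of $S(m)$, so they lie in different classes. Hence $a'\in\cL(m)$ and $y\in S(m)$. As $y\sim x$, we get $y\in Z_u(x)$. \wbull

\begin{lemma}\label{lemma-kite}
Let $(u;x,y;u')$ be a kite, and let $\{x,w\}$ be a $10$-generic pair with $u'\in\G(x,w)$. Let $x_1,x_2$ be two further vertices of $\G(x,w)$.
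Then $\{u,x_1\}$ and $\{u,x_2\}$ are pairs within three moves of $\{x,w\}$, and the following holds.
\begin{itemize}
\item[$(1)$] $y\notin Z_u(x)$.
\item[$(2)$] There is a kite $(p;u,p';s)$ with $s\in\G(u,x_1)$, $p\in\G(u,x_2)$ and $p'\in Z_u(p)$.
\end{itemize}
\end{lemma}
\proof Lemma \ref{lemma-rotation} at base $x$ shows that $\partial(u,w)=3$, and that $\{x,w\}$, $\{u',x_j\}$, $\{y,x_j\}$, $\{u,x_j\}$ is a
sequence of moves. Still at base $x$, let $y_1$ be the rotation of $w$ about $x_1$ that carries $u'$ to $y$. Let $s$ be the rotation of $y_1$
about $x_1$ that carries $y$ to $u$.

At base $x_1$, the vertex $x_2$ is a clean block through $w$. The path $w,y_1,s$ lies in $\G(x_1)$. It is a shortest path, since $s\sim u$ and
$\partial(u,w)=3$. Lemma \ref{lemma-rotation}(2) gives
\begin{equation}\label{eq-far}
\partial(s,x_2)=3.
\end{equation}

From now on the base is $u$. The block $x_2$ is generic and contains $x$. The block $y_1$ is a rotation of $x_1$, and it contains $y$ and $s$.
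By Eq. (\ref{eq-far}) and Lemma \ref{lemma-cliques}, we have $s\notin S(x_2)$, so $y_1\notin\cL(x_2)$. Both $x_2$ and $y_1$ are lines of $\Pi(u,w)$,
so they have a common point $z$ by Lemma \ref{lemma-meet}. We have $z\neq s$. Also $z\neq x,y$, since neither block contains two adjacent points.

If $y\in Z_u(x)$, then $y$ and $z$ lie in different classes of $S(x_2)$, so $y_1\in\cL(x_2)$. This contradiction proves (1).

Let $\ell$ be the rotation of $y_1$ about $z$ that carries $y$ to $x$, and let $p'$ be the point to which it carries $s$. The blocks $\ell$ and $x_2$
share $z$ and $x$. So $\ell\in\cL(x_2)$, and $p'\in Z_u(p)$ for some $p\in x_2$. By Eq. (\ref{eq-far}), $s$ is neither equal nor adjacent to $p$.
As $s\sim p'$, we have $p'\neq p$, and Lemma \ref{lemma-cliques} gives $p'\sim p$. This proves (2). \wbull

We can now finish the proof of Proposition \ref{prop-main}. Apply Lemma \ref{lemma-kite}(2) to the kite and the $14$-generic pair from
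Lemma \ref{lemma-exists}. We obtain a kite $(p;u,p';s)$ with $p'\in Z_u(p)$, where $s\in\G(u,x_1)$, $p\in\G(u,x_2)$, and both $\{u,x_1\}$ and
$\{u,x_2\}$ are $11$-generic. Lemma \ref{lemma-symmetry}, applied to the block $x_2$ at base $u$, gives $p'\in Z_p(u)$.
Lemma \ref{lemma-kite}(1), applied to the new kite and the pair $\{u,x_1\}$, gives $p'\notin Z_p(u)$. Hence $\G$ has no kites. \wbull

\subsection{A local characterization of the dual polar graphs}\label{sect-final}

A distance-regular graph without kites in which $a_i=a_1c_i$ for all $i$ is a regular near polygon \cite[Theorem~6.4.1]{BCN}.
So \cite[Theorem~9.4.4]{BCN}, which rests on the work of Cameron \cite{Cameron} and of Brouwer and Wilbrink \cite{BW}, can be stated as follows.

\begin{theo}\label{theo-BW}
A distance-regular graph with classical parameters $(D,b,0,\beta)$, $D\geq 3$, $a_1>0$ and $c_2>1$ that contains no kites is a Hamming graph or a dual polar graph.
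\end{theo}

Let $\G$ be as in Theorem \ref{theo-main-1}. By Proposition \ref{prop-main} it has no kites, and it is not a Hamming graph because $c_2=q+1>2$.
So $\G$ is a dual polar graph. Its values of $c_2$ and $a_1$ show that the underlying field has order $q$ and that
$\beta=q^e$ with $e\in\{\frac12,1,\frac32,2\}$. This proves Theorem \ref{theo-main-1}, and with it Theorem \ref{theo-main}.

\end{document}
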